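\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\D}{\operatorname{D}^{\mathsf b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Ulrich bundles from three disjoint lines]{Ulrich bundles on the quartic del Pezzo threefold\\ from three disjoint lines}
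\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cho, Kim and Lee that, for every $r\ge2$, the moduli space of stable Ulrich bundles of rank $r$ on a smooth intersection of two quadrics in $\PP^5$ is a nonempty open subscheme of a moduli space of stable bundles on a curve of genus $2$. All ranks are obtained at once, by deforming a direct sum of ideal sheaves of lines in a cyclic direction. The proof needs no rank $2$ example to start from, no induction on the rank and no dimension count.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\cE$ on a smooth complex projective variety of dimension $n$ in $\PP^N$ is \emph{Ulrich} if $\cE(-1),\dots,\cE(-n)$ have no cohomology. Eisenbud and Schreyer brought these bundles from commutative algebra into projective geometry \cite{ES03}. The defining condition is open in families, so the main difficulty is usually to find one example of a given rank. Stable Ulrich bundles of every rank $r\ge2$ were found on a general cubic threefold by Casanellas, Hartshorne, Geiss and Schreyer \cite{CH}, and on every smooth one by Lahoz, Macr\`i and Stellari \cite{LMS}.

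Now let $X=Q_0\cap Q_\infty\subset\PP^5$ be a smooth complete intersection of two quadrics. Let $C$ be the double cover of the pencil of quadrics branched at its six singular members; it is a curve of genus $2$. Cho, Kim and Lee \cite{CKL} used the Bondal--Orlov embedding $\D(C)\to\D(X)$ to identify Ulrich bundles on $X$ with bundles on $C$ satisfying two open conditions. To show that these conditions can be met, they use Beauville's rank $2$ bundles, which come from elliptic sextics in $X$ \cite{Bea}. They then need a dimension count for one condition, and for the other a count in rank $3$ with four cases, which rests on higher rank Brill--Noether theory and on the stability of a Raynaud bundle.

Other approaches have appeared since. Eisenbud and Schreyer obtain rank $2$ from Kn\"orrer's matrix factorizations \cite{ES25}. Ciliberto, Flamini and Knutsen prove existence on del Pezzo threefolds by induction on the rank, starting from Beauville's bundles \cite{CFK}. Comaschi and Faenzi construct higher rank instanton bundles by an induction which also starts from elliptic curves \cite{CF}. Jung, Lee and Moon extend the whole result to higher dimensions \cite{JLM}. They pass through Clifford algebras to parabolic bundles on $\PP^1$, and settle the basic cases of ranks $2$ and $3$ by proving that certain explicit matrices are invertible.

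The purpose of this paper is to give a simpler proof of the result of Cho, Kim and Lee.

\begin{thm}[{\cite[Theorem 1.1]{CKL}}; see Theorem \ref{thm:main}]\label{thm:intro}
For every smooth $X=Q_0\cap Q_\infty\subset\PP^5$ and every $r\ge2$, the moduli space of stable Ulrich bundles of rank $r$ on $X$ is isomorphic to a nonempty open subscheme of the moduli space $\cU_C^{\sf s}(r,2r)$ of stable bundles of rank $r$ and degree $2r$ on $C$.
\end{thm}

Here is the idea. For a line $\ell\subset X$, the sheaf $\cI_\ell(1)$ fails to be Ulrich only because of two one-dimensional spaces, $\Hom(\cI_\ell,\cO_X)$ and $\Ext^1(\cI_\ell,\cO_X)$. If $\ell$ and $m$ are disjoint, a class in $\Ext^1(\cI_m,\cI_\ell)$ cancels the first space for $\ell$ against the second space for $m$. We arrange $r$ lines in a cycle, each disjoint from the next, and deform the direct sum of their ideal sheaves along the sum of these classes. Then everything cancels, already to first order. Repetitions are allowed, so three disjoint lines suffice for all $r$. On $C$ the deformation is given by an explicit transition matrix.

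This cyclic construction is the new ingredient, and it replaces all the existence arguments above. The framework is not new. We follow \cite{CKL} and Kuznetsov \cite{Kuz12} in passing from $X$ to $C$ and in comparing stability; the correspondence between lines on $X$ and line bundles on $C$ in this language is \cite[Lemma 5.5]{Kuz12}. One of the two conditions of \cite{CKL} turns out to be automatic, by an observation on complexes which can be found in Yoshida's paper \cite{Yos}. Improving a sheaf by deforming it is a standard strategy, used in \cite{CH,CFK,CF}. In rank $2$, sums of ideal sheaves of lines are known to lie on the boundary of the moduli space, by Druel \cite{Dru} for cubics and by Qin \cite{Qin} for $X$.

Section \ref{sec:prelim} collects general facts on Ulrich bundles. Section \ref{sec:lines} contains the two elementary lemmas behind the construction. In Section \ref{sec:derived} we combine them with the theorem of Bondal and Orlov and prove Theorem \ref{thm:intro}. No result of \cite{CKL} or of the later papers on Ulrich or instanton bundles is assumed.

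\section{Preliminaries on Ulrich bundles}\label{sec:prelim}

Throughout, $X$ and $C$ are as in Theorem \ref{thm:intro}. Thus $\deg X=4$ and $\omega_X=\cO_X(-2)$. Stability on $X$ means Gieseker stability with respect to $\cO_X(1)$, and $\mu$ denotes the slope.

\begin{defi}
A nonzero coherent sheaf $\cE$ on $X$ is \emph{Ulrich} if $H^\bullet(\cE(-j))=0$ for $j=1,2,3$.
\end{defi}

\begin{prop}[{\cite[Section 2]{ES03}, \cite{Bea}}]\label{prop:ES}
Let $\pi\colon X\to\PP^3$ be a finite linear projection. A nonzero coherent sheaf $\cE$ is Ulrich if and only if $\pi_*\cE$ is a trivial bundle. In that case $\cE$ is locally free, with Hilbert polynomial $4\rank(\cE)\binom{t+3}{3}$.
\end{prop}

\begin{prop}[{\cite[Theorem 2.9]{CH}}]\label{prop:CH}
An Ulrich bundle $\cE$ is semistable. If $0\ne\cE'\subsetneq\cE$ is a saturated subsheaf with $\mu(\cE')=\mu(\cE)$, then $\cE'$ and $\cE/\cE'$ are Ulrich.
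\end{prop}

Consequently, an Ulrich bundle fails to be stable exactly when it is an extension of two Ulrich bundles. The next lemma will give local freeness.

\begin{lem}[cf.\ \cite{Yos}]\label{lem:complex}
If $\cE\in\D(X)$ satisfies $H^\bullet(\cE(-j))=0$ for $j=1,2,3$, then every nonzero cohomology sheaf $\mathcal H^i(\cE)$ is an Ulrich bundle.
\end{lem}

\begin{proof}
The complex $\pi_*\cE$ is right orthogonal to the last three members of Beilinson's full exceptional collection $\cO,\cO(1),\cO(2),\cO(3)$ on $\PP^3$. Hence it is a direct sum of shifts of $\cO$. As $\pi$ is finite, $\pi_*\mathcal H^i(\cE)=\mathcal H^i(\pi_*\cE)$, and this is a trivial bundle.
\end{proof}

\section{Geometric ingredients}\label{sec:lines}

\subsection{Disjoint lines on $X$}

\begin{lem}\label{lem:lines}
The threefold $X$ contains three pairwise disjoint lines. Moreover, for every line $\ell\subset X$ the following hold.
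\begin{enumerate}
\item $H^\bullet(\cI_\ell)=H^\bullet(\cI_\ell(-1))=0$.
\item $\Hom(\cI_\ell,\cO_X)$ and $\Ext^1(\cI_\ell,\cO_X)$ are one-dimensional.
\item If $m\subset X$ is a line disjoint from $\ell$, then the inclusion $\cI_\ell\subset\cO_X$ induces a surjection $\Ext^1(\cI_m,\cI_\ell)\to\Ext^1(\cI_m,\cO_X)$.
\end{enumerate}
\end{lem}

\begin{proof}
A smooth hyperplane section of $X$ is a del Pezzo surface of degree $4$. It is the blow-up of $\PP^2$ at five points, and the five exceptional curves are disjoint lines.

The rest follows from the sequence $0\to\cI_\ell\to\cO_X\to\cO_\ell\to0$, which gives (1) at once. The spaces in (2) are Serre dual to
\[
H^3(\cI_\ell(-2))\simeq H^3(\cO_X(-2))\simeq\C
\quad\text{and}\quad
H^2(\cI_\ell(-2))\simeq H^1(\cO_\ell(-2))\simeq\C.
\]
The cokernel of the map in (3) embeds in $\Ext^1(\cI_m,\cO_\ell)$. Since $\cI_m=\cO_X$ near $\ell$, this group is $H^1(\cO_\ell)=0$.
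\end{proof}

\subsection{Cyclic deformations on curves}

The proof below is the usual first-order computation of Brill--Noether theory (cf.\ \cite[Chapter IV]{ACGH}), made in a well chosen direction.

\begin{lem}\label{lem:cyclic}
Let $r\ge2$, let $R$ be a vector bundle on $C$, and let $L_i$, $i\in\Z/r$, be line bundles on $C$, not necessarily distinct. Suppose that for each $i$ the space $\Hom(L_i,R)$ is spanned by one element $\sigma_i$, and that there is a class $\eta_i\in\Ext^1(L_{i+1},L_i)$ with
\[
\sigma_i\circ\eta_i\neq0\quad\text{in }\Ext^1(L_{i+1},R).
\]
Then there is a vector bundle $F$ with the same rank and degree as $\bigoplus_iL_i$ such that $\Hom(F,R)=0$.
\end{lem}

\begin{proof}
Put $F_0=\bigoplus_iL_i$ and cover $C$ by two affine open sets $U$ and $V$. Represent $\eta_i$ by a homomorphism $e_i\colon L_{i+1}\to L_i$ over $U\cap V$, and view $e_i$ as an endomorphism of $F_0|_{U\cap V}$. Since $r\ge2$, we have $e_i^2=0$. Hence
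\[
g=(1+te_1)\cdots(1+te_r)=1+t\sum_ie_i+O(t^2)
\]
is invertible over $(U\cap V)\times\mathbb A^1$. Gluing the pullbacks of $F_0|_U$ and $F_0|_V$ by $g$ gives a family of vector bundles $F_t$, $t\in\mathbb A^1$, all of the same rank and degree.

Suppose that $\Hom(F_t,R)\ne0$ for all $t\in\C$. By semicontinuity the same holds over $\C(t)$. Clearing denominators, we find polynomials
\[
u=\sum_k u_kt^k\in\Hom(F_0|_U,R|_U)[t],\qquad
v=\sum_k v_kt^k\in\Hom(F_0|_V,R|_V)[t],
\]
not both zero, with $u=v\circ g$ over $U\cap V$. After dividing by a power of $t$ we may assume $(u_0,v_0)\ne(0,0)$. Comparing constant terms shows that $u_0$ and $v_0$ glue to a nonzero homomorphism $\sum_ia_i\sigma_i\colon F_0\to R$, where $a_i\in\C$. Comparing linear terms gives
\[
\sum_ia_i\,\sigma_i\circ e_i=u_1-v_1 .
\]
The right side is a coboundary, so $\sum_ia_i\,\sigma_i\circ\eta_i=0$ in $\bigoplus_i\Ext^1(L_{i+1},R)$. The classes $\sigma_i\circ\eta_i$ are nonzero and lie in different summands. Thus all $a_i$ vanish, a contradiction.
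\end{proof}

\section{Derived categorical approach}\label{sec:derived}

\subsection{The derived category of $X$}

A point $c\in C$ determines a quadric of the pencil together with a spinor bundle on it. For a smooth quadric $Q\simeq\operatorname{Gr}(2,4)$, the two spinor bundles are the universal quotient bundle and the dual of the universal subbundle. For a cone, one pulls back the spinor bundle of the three-dimensional base to the complement of the vertex. Restricting to $X$ gives a rank $2$ bundle $\cS_c$ with $\det\cS_c=\cO_X(1)$, so that $\cS_c^*\simeq\cS_c(-1)$. If $\tau$ is the hyperelliptic involution, the tautological sequences \cite[Theorem 2.8]{Ott} restrict to
\begin{equation}\label{eq:taut}
0\to\cS_{\tau c}(-1)\to\cO_X^{\oplus4}\to\cS_c\to0 .
\end{equation}
We write $p_X$ and $p_C$ for the projections of $X\times C$.

\begin{thm}[{Bondal--Orlov \cite{BO}; see also \cite{Kuz08}, \cite[Theorem 5.1]{Kuz12}}]\label{thm:BO}
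There is a vector bundle $\cS$ on $X\times C$, restricting to $\cS_c$ on each $X\times\{c\}$, such that $\Phi(F)=\mathbf Rp_{X*}(p_C^*F\otimes\cS)$ is an equivalence from $\D(C)$ onto the full subcategory
\[
\cA=\{\cE\in\D(X): H^\bullet(\cE(-1))=H^\bullet(\cE(-2))=0\}.
\]
\end{thm}

By Serre duality this is the usual statement $\D(X)=\langle\cO_X(-1),\cO_X,\Phi(\D(C))\rangle$. We work with the shifted functor $\Psi=\Phi[1]$. By Grothendieck duality its right adjoint is
\[
\Psi^!(\cE)=\mathbf Rp_{C*}(p_X^*\cE\otimes\cS^*)\otimes\omega_C .
\]
For $\cE\in\cA$ the counit $\Psi\Psi^!\cE\to\cE$ is an isomorphism. Hence the functor $\Psi^!$ induces isomorphisms
\begin{equation}\label{eq:adj}
\Ext^i_X(\cE,\cE')\xrightarrow{\ \sim\ }\Ext^i_C(\Psi^!\cE,\Psi^!\cE')
\qquad\text{for }\cE\in\cA,\ \cE'\in\D(X).
\end{equation}
The category $\cA$ contains the bundles $\cS_c=\Phi(\cO_c)$ and all Ulrich bundles. By Lemma \ref{lem:lines}(1) it also contains the sheaves $\cI_\ell(1)$.

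\begin{lem}\label{lem:bundles}\leavevmode
\begin{enumerate}
\item $R:=\Psi^!(\cO_X(1))$ is a vector bundle of rank $4$.
\item $L_\ell:=\Psi^!(\cI_\ell(1))$ is a line bundle for every line $\ell\subset X$.
\item $\Psi^!\cE$ is a vector bundle for every Ulrich bundle $\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cE$ be a sheaf with $H^i(\cE\otimes\cS_c(-1))=0$ for all $i>0$ and $c\in C$. By cohomology and base change, $\Psi^!\cE$ is a vector bundle of rank $h^0(\cE\otimes\cS_c(-1))$. We apply this three times.

(1) Since $\cS_{\tau c}\in\cA$, the sequence \eqref{eq:taut} gives $H^\bullet(\cS_c)=\C^4$, in degree $0$.

(2) The bundle $\cS_c|_\ell$ is globally generated of degree $1$, so it is $\cO_\ell\oplus\cO_\ell(1)$. The image of $H^0(\cS_c)\to H^0(\cS_c|_\ell)=\C^3$ generates it, and two sections cannot generate a nontrivial rank $2$ bundle. So this map is onto, and $H^\bullet(\cI_\ell\otimes\cS_c)=\C$, in degree $0$.

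(3) Tensor \eqref{eq:taut} in turn with the acyclic bundles $\cE(-1)$, $\cE(-2)$ and $\cE(-3)$. We get $H^i(\cE\otimes\cS_c(-1))\simeq H^{i+3}(\cE\otimes\cS_{\tau c}(-4))$, which vanishes for $i>0$.
\end{proof}

Up to a twist, $R$ is the Raynaud bundle of \cite{Kuz12,CKL}, but we do not use this. By \eqref{eq:adj} and Lemma \ref{lem:lines}(2) we have $\chi(L_\ell,R)=0$. By Riemann--Roch this means $\mu(R)=\deg L_\ell+1$, so $\mu(R)$ is an integer. We are free to tensor $\cS$ with a line bundle from $C$, and we do so to arrange $\mu(R)=3$. Then
\begin{equation}\label{eq:RR}
\deg L_\ell=2\qquad\text{and}\qquad\chi(F,R)=4\,(2\rank F-\deg F)
\end{equation}
for every line $\ell$ and every vector bundle $F$ on $C$.

\subsection{Ulrich bundles via bundles on $C$}

\begin{defi}
A nonzero vector bundle $F$ on $C$ is \emph{$R$-orthogonal} if $\Ext^\bullet(F,R)=0$. By \eqref{eq:RR}, it is equivalent to ask that $\mu(F)=2$ and $\Hom(F,R)=0$.
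\end{defi}

\begin{prop}\label{prop:dictionary}
The functors $\Psi$ and $\Psi^!$ are mutually inverse equivalences between $R$-orthogonal bundles on $C$ and Ulrich bundles on $X$, and they preserve the rank. Every $R$-orthogonal bundle $F$ is semistable, and $F$ is stable if and only if $\Psi F$ is.
\end{prop}

\begin{proof}
Adjunction and Serre duality give
\begin{equation}\label{eq:third}
\Ext^i_C(F,R)\simeq\Ext^i_X(\Psi F,\cO_X(1))\simeq H^{3-i}\bigl((\Psi F)(-3)\bigr)^* .
\end{equation}
If $\cE$ is Ulrich, then $F=\Psi^!\cE$ is a vector bundle by Lemma \ref{lem:bundles}, and $\Psi F\simeq\cE$. So $F$ is $R$-orthogonal by \eqref{eq:third}.

Conversely, let $F$ be $R$-orthogonal. The complex $\Psi F\in\cA$ lives in degrees $-1$ and $0$. By \eqref{eq:third} and Lemma \ref{lem:complex}, its cohomology sheaves are Ulrich or zero. In particular $\cE'=\mathcal H^{-1}(\Psi F)$ has the form $\Psi F'$ with $F'$ a vector bundle, possibly zero. The canonical morphism $\cE'[1]\to\Psi F$ lies in $\Ext^{-1}_C(F',F)=0$, yet it induces the identity on $\mathcal H^{-1}$. Hence $\cE'=0$, and $\Psi F$ is an Ulrich bundle.

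The rank of $\Psi F$ is $-\chi(F\otimes\cS|_{\{x\}\times C})$ for $x\in X$, so it depends only on the rank and degree of $F$. If these are $r$ and $2r$, it is therefore the rank of $\Psi(L_\ell^{\oplus r})=\cI_\ell(1)^{\oplus r}$, namely $r$.

Finally, let $F''$ be a nonzero proper quotient bundle of $F$. Then $\Hom(F'',R)=0$, so $\mu(F'')\ge2$ by \eqref{eq:RR}. Thus $F$ is semistable. If $\mu(F'')=2$, then $F''$ is $R$-orthogonal, and hence so is $\ker(F\to F'')$. So $F$ fails to be stable exactly when it is an extension of two $R$-orthogonal bundles. As $\Psi$ and $\Psi^!$ preserve exact triangles, this happens exactly when $\Psi F$ is an extension of two Ulrich bundles, that is, when $\Psi F$ is not stable.
\end{proof}

\begin{prop}\label{prop:existence}
For every $r\ge2$ there is an $R$-orthogonal bundle of rank $r$.
\end{prop}

\begin{proof}
Take three pairwise disjoint lines in $X$. Let $\ell_1,\dots,\ell_{r-1}$ alternate between the first two, and let $\ell_r$ be the third. Then $\ell_i\cap\ell_{i+1}=\emptyset$ for all $i\in\Z/r$. Put $L_i=L_{\ell_i}$, and let $\sigma_i\colon L_i\to R$ be the image under $\Psi^!$ of the inclusion $\cI_{\ell_i}(1)\subset\cO_X(1)$. By \eqref{eq:adj} and Lemma \ref{lem:lines}, the map $\sigma_i$ spans $\Hom(L_i,R)$, and composition with $\sigma_i$ sends $\Ext^1(L_{i+1},L_i)$ onto $\Ext^1(L_{i+1},R)\neq0$. Lemma \ref{lem:cyclic} now gives a bundle $F$ of rank $r$ and degree $2r$ with $\Hom(F,R)=0$.
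\end{proof}

\subsection{Moduli spaces}

We use two standard facts. First, the moduli space of semistable sheaves with given Hilbert polynomial is a good quotient of an open subscheme of a Quot scheme, and it universally corepresents the functor of flat families \cite[Section 4.3]{HL}. This open subscheme is smooth at every sheaf $\cE$ with $\Ext^2(\cE,\cE)=0$. Second, since $C$ has genus $2$, the moduli space $\cU_C(r,2r)$ of semistable bundles is irreducible, and its stable locus $\cU_C^{\sf s}(r,2r)$ is nonempty, open and smooth of dimension $r^2+1$ \cite[Chapter 8]{LP}.

Being Ulrich and being $R$-orthogonal are open conditions in flat families. Both are preserved by extensions. Both pass to Jordan--H\"older factors, by Proposition \ref{prop:CH} and the last paragraph of the proof of Proposition \ref{prop:dictionary}. They therefore define open subschemes of the moduli spaces of semistable sheaves, and these corepresent the corresponding functors of families. They are the moduli space $\cM(r)$ of S-equivalence classes of Ulrich bundles of rank $r$, and
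\[
\cV(r)=\{[F]\in\cU_C(r,2r):\Hom(F,R)=0\}.
\]
Let $\cM^{\sf s}(r)\subset\cM(r)$ be the stable locus. The following statement contains Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $r\ge2$. The functor $\Psi^!$ induces an isomorphism $\cM(r)\simeq\cV(r)$, which identifies $\cM^{\sf s}(r)$ with the nonempty open subscheme $\cV(r)\cap\cU_C^{\sf s}(r,2r)$ of $\cU_C^{\sf s}(r,2r)$. In particular, $\cM^{\sf s}(r)$ is smooth and irreducible of dimension $r^2+1$.
\end{thm}

\begin{proof}
Let $T$ be a scheme of finite type over $\C$. The formulas for $\Psi$ and $\Psi^!$ define functors between perfect complexes on $C\times T$ and on $X\times T$, and these commute with base change in $T$. A perfect complex whose derived restriction to every closed fibre over $T$ is a vector bundle is itself a vector bundle. By Proposition \ref{prop:dictionary}, the two functors therefore take families of $R$-orthogonal bundles of rank $r$ to families of Ulrich bundles of rank $r$, and conversely. We obtain morphisms $\cV(r)\to\cM(r)$ and $\cM(r)\to\cV(r)$, which are mutually inverse on closed points and preserve the stable loci.

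For every $R$-orthogonal $F$ we have $\Ext^2_X(\Psi F,\Psi F)=\Ext^2_C(F,F)=0$. So both schemes are good quotients of smooth schemes, and in particular they are reduced. Hence the two morphisms are inverse isomorphisms.

The open set $\cV(r)$ is nonempty by Proposition \ref{prop:existence}. Since $\cU_C(r,2r)$ is irreducible, $\cV(r)$ meets $\cU_C^{\sf s}(r,2r)$.
\end{proof}

We close by comparing this isomorphism with the original one.

\begin{rmk}
Cho, Kim and Lee attach to an Ulrich bundle $\cE$ the bundle $G$ on $C$ with $\Phi(G)=\cE^*(1)$. Write $\det\cS=\cO_X(1)\boxtimes\xi^*$. Then $\cS^*(1)\simeq\cS\otimes p_C^*\xi$, and Grothendieck duality gives
\[
\mathbf R\mathcal{H}om(\Psi F,\cO_X(1))\simeq\Phi(F^*\otimes\omega_C\otimes\xi)
\]
for every vector bundle $F$ on $C$. So, whatever the normalization of $\cS$, their bundle $G$ is the dual of $F=\Psi^!\cE$ twisted by a fixed line bundle. Their morphism $\cM(r)\to\cU_C(r,2r)$ is thus the open immersion of Theorem \ref{thm:main} followed by an automorphism of $\cU_C(r,2r)$. They describe the image of the stable locus by two conditions. The first says that $F$ is $R$-orthogonal. The second, $H^1(G\otimes\cS|_{\{x\}\times C})=0$ for all $x\in X$, says that $\Phi(G)$ is a vector bundle. By Proposition \ref{prop:dictionary} it follows from the first.
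\end{rmk}

\end{document}
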